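\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
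\newcommand{\cT}{\mathcal{T}}
\newcommand{\I}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short construction of globally dissipative Euler flows]{On a short construction of H\"older continuous globally dissipative Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Lellis and Kwon that, for every $\beta<\frac17$, the three-dimensional Euler equations have $C^\beta$ weak solutions which obey the local energy inequality and lose kinetic energy. The same argument gives their non-uniqueness theorem, with any prescribed smooth dissipation. The building blocks are Mikado flows which are localized by explicit potentials and move with constant velocity.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the incompressible Euler equations
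\begin{equation}\label{e:euler}
\begin{cases}
\pa_t v+\na\cdot(v\otimes v)+\na p=0\\
\na\cdot v=0
\end{cases}
\end{equation}
for a velocity $v$ and a pressure $p$ on $[0,T]\times\T^3$, where $\T^3=(\R/2\pi\Z)^3$ and $T>0$ is arbitrary. Weak solutions are understood in the sense of distributions. A weak solution $v\in L^3$ is called \emph{globally dissipative} if the distribution $\cD$ in the energy balance
\begin{equation}\label{e:balance}
\pa_t\frac{|v|^2}2+\na\cdot\left(\left(\frac{|v|^2}2+p\right)v\right)=-\cD
\end{equation}
is nonnegative. The condition $\cD\ge0$ is the \emph{local energy inequality}, and $\cD=0$, which holds for smooth solutions, is the \emph{local energy equality}. The inequality forbids the creation of energy anywhere in the fluid. It is inherited by strong $L^3$ inviscid limits of suitable weak solutions of the Navier--Stokes equations, see \cite{CKN,DR}.

Onsager \cite{On} predicted that energy conservation can fail below the H\"older exponent $\frac13$. The program begun by De Lellis and Sz\'ekelyhidi in \cite{DS09,DS13} led to Isett's proof of this conjecture \cite{Is18}, and to solutions of the same regularity with decreasing total energy \cite{BDSV}. Less is known under the local energy inequality. Bounded dissipating examples appeared in \cite{DS10}, and Isett \cite{Is22} constructed examples in $C^\beta$ for $\beta<\frac1{15}$. De Lellis and Kwon then proved the following two theorems.

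\begin{thm}[\cite{DK}]\label{t:dissipation}
Let $0\le\beta<\frac17$. Then \eqref{e:euler} has a globally dissipative weak solution $v\in C^\beta([0,T]\times\T^3)$ such that
\[
\int_{\T^3}\frac{|v|^2}2(T,x)\,dx<\int_{\T^3}\frac{|v|^2}2(0,x)\,dx .
\]
\end{thm}

\begin{thm}[\cite{DK}]\label{t:nonunique}
Let $0\le\beta<\frac17$. Then some initial datum gives rise to infinitely many weak solutions of \eqref{e:euler} in $C^\beta([0,T]\times\T^3)$, all of which have zero mean and obey the local energy equality.
\end{thm}

Their scheme was adapted to compressible flows in \cite{GiKw}. Giri, Kwon and Novack \cite{GKN} reached every $\beta<\frac13$ in the spaces $C^0_tB^\beta_{3,\infty}$, which do not embed in $C^0$. To our knowledge, $\frac17$ remains the best H\"older exponent, and the known proofs at this regularity all follow \cite{DK}. We give a simpler proof of both theorems, in the following form.

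\begin{thm}\label{t:main}
Let $0\le\beta<\frac17$, $T>0$ and $\cD\in C_c^\infty([0,\infty)\times\T^3)$. There is a family $v^\theta\in C^\beta([0,\infty)\times\T^3)$, $\theta\in[0,1]$, of weak solutions of \eqref{e:euler} and \eqref{e:balance}, with zero mean and with $p=0$, which coincide for $t\le T/4$ and are pairwise distinct at time $T$.
\end{thm}

The proof in \cite{DK} mollifies the velocity and the errors, and transports Mikado flows in $270$ directions by the flow of the mollified velocity. The new errors are then obtained from a nonlocal inverse divergence, which is controlled by a microlocal expansion and commutator estimates. Three observations allow us to remove all of these steps.
\begin{itemize}
\item When $p=0$, the acceleration of an approximate solution is only as large as the divergence of its Reynolds stress. Its trajectories are therefore nearly straight on the relevant time scale, and each building block can move with a \emph{constant} velocity.
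\item The equations form a linear system for $(v,v\otimes v,|v|^2v)$. A cut-off Mikado flow, together with the oscillating parts of its quadratic and cubic moments, can be corrected to an \emph{exact} compactly supported solution of this system by explicit formulas (Lemma \ref{l:wave}).
\item Galilean transformations act linearly on these solutions. As a result, the new stress and the new energy current are given by one pointwise algebraic identity, \eqref{e:new-errors}.
\end{itemize}
The iteration has a single parameter and propagates bounds on first derivatives only. It uses no result from the convex integration literature.

It does use many ideas from that literature. The relaxation of the energy balance and the cancellation of the current by cubic interactions are due to Isett \cite{Is22}, as is the propagation of advective derivative bounds \cite{Is13}. Mikado flows were introduced by Daneri and Sz\'ekelyhidi \cite{DaSz}. From \cite{DK} we take the unchanged pressure, the dimensions of the space-time cells, and the idea of separating the Mikado flows of neighboring cells by shifts. We find the shifts by a volume count, in the spirit of the placement of pipes in \cite{BMNV}. Waves localized at small scales, with geometrically growing frequencies, appear in the work of Isett and Oh \cite{IO}. Finally, linear systems, potentials and frozen coefficients are the standard tools for constructing \emph{discontinuous} solutions \cite{DS09,DS10}; see \cite{DW} for a recent instance. The energy flux was included in that framework by Gebhard and Kolumb\'an \cite{GeKo}, see also \cite{Ma}. The point of this note is that these elementary tools, used on suitably tilted cells, already reach the exponent $\frac17$.

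\section{Outline of the proof}

Let $\bS$ be the space of symmetric $3\times3$ matrices, let $\bM=\R\times\R^3\times\bS\times\R^3$, and set
\[
\Pi(u)=(1,\,u,\,u\otimes u,\,|u|^2u)\in\bM\qquad\text{for }u\in\R^3 .
\]
We consider the linear system
\begin{equation}\label{e:linear}
\na\cdot v=0,\qquad \pa_tv+\na\cdot U=0,\qquad \pa_t\tr U+\na\cdot Q=-2\cD .
\end{equation}
If $(1,v,U,Q)=\Pi(v)$, then \eqref{e:linear} is exactly \eqref{e:euler}--\eqref{e:balance} with $p=0$.

\begin{defn}[Subsolutions and waves]
A \emph{subsolution} with dissipation $\cD$ is a smooth, spatially periodic map $Z=(1,v,U,Q):[0,\infty)\times\R^3\to\bM$ solving \eqref{e:linear}. A \emph{wave} is a smooth $\bM$-valued map $(0,v,U,Q)$, not necessarily periodic, solving \eqref{e:linear} with $\cD=0$.
\end{defn}

No positivity is required of a subsolution. Adding a periodic wave to it gives another subsolution with the same dissipation.

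\subsection{Galilean transformations}
For $V\in\R^3$ define a linear map $G_V:(m,u,U,Q)\mapsto(m,\tilde u,\tilde U,\tilde Q)$ on $\bM$ by
\begin{equation}\label{e:G}
\begin{split}
\tilde u&=u+mV,\\
\tilde U&=U+u\otimes V+V\otimes u+mV\otimes V,\\
\tilde Q&=Q+2UV+(\tr U)V+2(u\cdot V)V+|V|^2u+m|V|^2V .
\end{split}
\end{equation}
This is the classical rule by which the thirteen moments of kinetic theory \cite{Gr} change with the frame of reference.

\begin{lem}\label{l:galileo}
We have $G_V\Pi(u)=\Pi(u+V)$ and $G_VG_{V'}=G_{V+V'}$. If $W$ is a wave, then so is $G_VW(t-t_0,\,x-x_0-(t-t_0)V)$ for any constant $t_0$, $x_0$ and $V$.
\end{lem}

\begin{proof}
The first identity follows by expanding $\Pi(u+V)$. It implies the second, because the thirteen components of $\Pi$ are linearly independent polynomials, so that the vectors $\Pi(u)$ span $\bM$.

For the last claim write $W(t-t_0,x-x_0-(t-t_0)V)=(0,u,U,Q)$ and $d=\pa_t+V\cdot\na$. Then $\na\cdot u=0$, $du+\na\cdot U=0$ and $d\tr U+\na\cdot Q=0$. Since $\tilde u=u$, it remains to compute
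\begin{align*}
\pa_t\tilde u+\na\cdot\tilde U&=(du+\na\cdot U)+V\,\na\cdot u=0,\\
\pa_t\tr\tilde U+\na\cdot\tilde Q&=(d\tr U+\na\cdot Q)+2V\cdot(du+\na\cdot U)+|V|^2\,\na\cdot u=0.\qedhere
\end{align*}
\end{proof}

The \emph{Reynolds stress} $R$ and the \emph{current} $\ph$ of a subsolution $Z$ are defined at each point by
\begin{equation}\label{e:errors}
(1,0,R,\ph)=G_{-v}Z .
\end{equation}
Equivalently, $U=v\otimes v+R$ and $Q=|v|^2v+2Rv+(\tr R)v+\ph$. Up to signs and normalization, subsolutions are thus the dissipative Euler--Reynolds flows of \cite{Is22,DK} with zero pressure. With $D_t=\pa_t+v\cdot\na$, the momentum equation reads
\begin{equation}\label{e:acceleration}
D_tv=-\na\cdot R .
\end{equation}

\subsection{Induction scheme}
We measure a subsolution by an amplitude $a>0$ and a length $\ell>0$. We say that $Z$ has \emph{size} $(a,\ell)$ if, at every point,
\begin{equation}\label{e:size}
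\ell|\na v|\le a,\qquad
|R|+\ell|\na R|+\frac\ell a|D_tR|\le a^2,\qquad
|\ph|+\ell|\na\ph|+\frac\ell a|D_t\ph|\le a^3 .
\end{equation}

\begin{prop}[Inductive proposition]\label{p:step}
There is an absolute integer $M\ge1$ with the following property. Fix an integer $N\ge2$, a point $z_*\in[0,\infty)\times\T^3$, and $a,\ell>0$ such that $2\pi/\ell$ is an integer. To every subsolution $Z$ on $[0,\infty)\times\T^3$ of size $(a,\ell)$ one can assign a subsolution $Z'$ on $[0,\infty)\times\T^3$, with the same dissipation and of size
\[
\left(\frac aN,\ \frac{\ell}{MN^7}\right),
\]
in such a way that:
\begin{itemize}
\item[(i)] $|v'-v|\le Ma$, and $v'-v$ has zero spatial mean and vanishes at $z_*$;
\item[(ii)] if $Z$ and $\tilde Z$ agree for $t\le t_0$, then $Z'$ and $\tilde Z'$ agree for $t\le t_0-\ell/a$.
\end{itemize}
\end{prop}

The point $z_*$ and property (ii) are needed only for non-uniqueness.

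\begin{rem}
The power $7$ arises as follows. One step multiplies the bounds on both errors by a small factor of order $\e$, and the bound $a/\ell$ on the velocity gradient by a factor of order $\e^{-2}$. The current is cubic in $a$, so dividing $a$ by $N$ requires $\e\sim N^{-3}$. Then $a/\ell$ grows by $N^6$, and $\ell$ shrinks by $N^7$.
\end{rem}

\subsection{Proof of Theorem \ref{t:main}}
Since $\beta<\frac17$, we can fix $N\ge2$ with $M^\beta N^{7\beta-1}<1$. Let $\bar\cD(t)$ be the spatial mean of $\cD$, and choose $\rho\in C_c^\infty((T/2,\infty))$ with $\rho(T)=1$. For $\theta\in[0,1]$ define $Z_0=(1,v_0,U_0,Q_0)$ by
\begin{align*}
v_0&=\theta\rho(t)\cos(x_1)\,e_2,\\
U_0&=-\theta\rho'(t)\sin(x_1)\,(e_1\otimes e_2+e_2\otimes e_1)-\frac23\left(\int_0^t\bar\cD(s)\,ds\right)\I,\\
Q_0&=-2\na\De^{-1}(\cD-\bar\cD).
\end{align*}
This is a subsolution with dissipation $\cD$. It is bounded together with its first derivatives, uniformly in $\theta$, and hence so are its errors $R_0$ and $\ph_0$. Taking first $a_0$ large and then $\ell_0$ small, both independent of $\theta$, we arrange that $Z_0$ has size $(a_0,\ell_0)$, that $2\pi/\ell_0$ is an integer, and that $\ell_0/a_0\le T/8$.

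Apply Proposition \ref{p:step} repeatedly with $z_*=(T,0)$. We obtain subsolutions $Z_q$ of size
\[
(a_q,\ell_q)=\big(a_0N^{-q},\ \ell_0(MN^7)^{-q}\big)
\]
with $|v_{q+1}-v_q|\le Ma_q$. In particular the $v_q$ are uniformly bounded. In the rest of this proof, $C$ denotes constants independent of $q$. From $\pa_tv_q=-v_q\cdot\na v_q-\na\cdot R_q$ and \eqref{e:size} we get $|\na_{t,x}v_q|\le Ca_q/\ell_q$. Interpolation gives
\[
\|v_{q+1}-v_q\|_{C^\beta([0,\infty)\times\T^3)}\le Ca_q\ell_q^{-\beta}\le C\,(M^\beta N^{7\beta-1})^q .
\]
Thus $v_q$ converges in $C^\beta$ to a field $v^\theta$ with zero mean. Since $R_q$ and $\ph_q$ tend to zero uniformly, $Z_q=G_{v_q}(1,0,R_q,\ph_q)$ tends uniformly to $\Pi(v^\theta)$. Passing to the limit in \eqref{e:linear} gives \eqref{e:euler} and \eqref{e:balance} with $p=0$.

The map $Z_0$ is independent of $\theta$ for $t\le T/2$, and $\sum_q\ell_q/a_q\le2\ell_0/a_0\le T/4$. By (ii), $v^\theta$ is independent of $\theta$ for $t\le T/4$. By (i), $v^\theta(T,0)=v_0(T,0)=\theta e_2$, so the solutions are pairwise distinct at time $T$.\qed

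\subsection{Proofs of Theorems \ref{t:dissipation} and \ref{t:nonunique}}
Theorem \ref{t:nonunique} is the case $\cD=0$ of Theorem \ref{t:main}. For Theorem \ref{t:dissipation}, take $\cD\ge0$ with $\cD=1$ on $[0,T]\times\T^3$. The kinetic energy of $v^\theta$ is continuous in time, and by \eqref{e:balance} its distributional derivative on $(0,T)$ is $-(2\pi)^3$. It therefore drops by $(2\pi)^3T$ between the times $0$ and $T$.\qed

\section{Construction of the correction}\label{s:construction}

We work in units in which the cells of the construction have size one, and undo this normalization in Section \ref{s:proof}. Until then, $Z$ is a subsolution of size $(1,\e^{-1})$ on $\Omega=[0,\infty)\times\R^3$, periodic with respect to $P\Z^3$ for some integer $P\ge2$, and $z_*\in\Omega$ is a given point.

We write $A\lec B$ if $A\le CB$ with an absolute constant $C$, in particular one independent of $\e$, $P$, $z_*$ and $Z$. We assume $0<\e\le\e_0$, where $\e_0<1$ is a sufficiently small absolute constant. By \eqref{e:size} and \eqref{e:acceleration},
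\begin{equation}\label{e:slow}
|R|\le1,\qquad|\ph|\le1,\qquad|\na F|+|D_tF|\lec\e\quad\text{for }F=v,R,\ph .
\end{equation}
We also fix the two numbers
\[
n_0=3\cdot6^3,\qquad r=10^{-5},\qquad\text{which satisfy}\quad144\,n_0r<1 .
\]
The first will bound the number of neighbors of a cell, and the second is the radius of the Mikado tubes.

\subsection{Mikado directions}
Let $\cF$ be the set of the twelve unit vectors $(\pm e_k\pm e_l)/\sqrt2$, $1\le k<l\le3$, and write $\pa_f=f\cdot\na$. For $f\in\cF$, the set $l_f=\R f+\Z^3$ consists of parallel lines at mutual distance at least $1/\sqrt2$. Let
\[
\cT_f=\{x\in\R^3:\dist(x,l_f)<r\}.
\]

Fix a smooth radial function $\psi$, compactly supported in the open disk $B_r\subset\R^2$, with $\int\psi=0$ and $\int\psi^3>0$. For example, take $\psi=L^2b(L\,\cdot)-b$ with $b\ge0$ a radial bump and $L$ large. Since $\psi$ is radial with zero integral, its Newtonian potential $\Psi$ is also radial and compactly supported in $B_r$. Regarding both as functions of the radius, set
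\[
\psi_f(x)=\psi(\dist(x,l_f)),\qquad\Psi_{f,1}(x)=\Psi(\dist(x,l_f)).
\]
These functions are smooth, $\Z^3$-periodic and supported in $\cT_f$. The moments
\[
m_k=\int_{[0,1]^3}\psi_f^k=\sqrt2\int_{\R^2}\psi^k
\]
do not depend on $f$, and $m_1=0$, $m_2>0$, $m_3>0$. For $k=2,3$ let $\Psi_{f,k}$ be the $\Z^3$-periodic solution of $\De\Psi_{f,k}=\psi_f^k-m_k$ with zero mean. Then
\begin{equation}\label{e:Psi}
\De\Psi_{f,k}=\psi_f^k-m_k,\qquad\pa_f\Psi_{f,k}=0\qquad(k=1,2,3).
\end{equation}
For $k=2,3$ the second identity holds because $\pa_f\Psi_{f,k}$ is periodic and harmonic with zero mean.

The next lemma is a variant of the geometric lemmas of \cite{DS13,DK}. It prescribes the quadratic and the cubic moment at once.

\begin{lem}[Geometric lemma]\label{l:geometric}
There are a constant $\kappa>0$ and smooth functions $\Ga_f$, $f\in\cF$, defined near the set $\{(R,\ph)\in\bS\times\R^3:|R|\le1,\ |\ph|\le n_0\}$, such that
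\[
m_2\sum_{f\in\cF}\Ga_f(R,\ph)^2\,f\otimes f=\kappa\,\I+R,\qquad
m_3\sum_{f\in\cF}\Ga_f(R,\ph)^3\,f=\ph .
\]
\end{lem}

\begin{proof}
The map $\Phi(c)=(m_2\sum c_f^2\,f\otimes f,\ m_3\sum c_f^3\,f)$ from $\R^{\cF}$ to $\bS\times\R^3$ sends $(1,\dots,1)$ to $(4m_2\I,0)$. Its differential at that point is
\[
b\mapsto\Big(2m_2\sum b_f\,f\otimes f,\ 3m_3\sum b_f\,f\Big).
\]
The matrices $f\otimes f$ span $\bS$ and the vectors $f$ span $\R^3$. Hence the $b$ with $b_{-f}=b_f$ are mapped onto $\bS\times\{0\}$, and those with $b_{-f}=-b_f$ onto $\{0\}\times\R^3$. By the implicit function theorem, $\Phi$ has a smooth right inverse $\Xi$ near $(4m_2\I,0)$. For a large constant $L$, take
\[
\Ga(R,\ph)=L\,\Xi(4m_2\I+L^{-2}R,\ L^{-3}\ph),\qquad\kappa=4m_2L^2.\qedhere
\]
\end{proof}

\subsection{Localized Mikado waves}

\begin{lem}\label{l:wave}
Let $f\in\cF$, $\zeta\in\R^3$ and $\la\ge1$, and let $\ga\in C_c^\infty([t_0,\infty)\times\R^3)$ satisfy $\|\ga\|_{C^3_{t,x}}\le K$. Set $u=\ga\,\psi_f(\la x-\zeta)f$. There is a wave $W=(0,w,U,Q)$, supported in $\supp\ga$, such that
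\begin{equation}\label{e:wave}
W=\big(0,\ u,\ u\otimes u-m_2\ga^2f\otimes f,\ |u|^2u-m_3\ga^3f\big)+E,\qquad\la|E|+|\na_{t,x}E|\le C(K).
\end{equation}
Moreover, $w$ has zero spatial integral and vanishes wherever $\la x-\zeta\notin\cT_f$.
\end{lem}

\begin{proof}
Put $h_k=\la^{-2}\ga^k\,\Psi_{f,k}(\la x-\zeta)$ for $k=1,2,3$, and define the symmetric matrices
\begin{align*}
B&=f\otimes\na h_1+\na h_1\otimes f-2(\pa_fh_1)\,\I,\\
H&=(\De h_2)\,f\otimes f-f\otimes\na\pa_fh_2-\na\pa_fh_2\otimes f+(\pa_f^2h_2)\,\I .
\end{align*}
Direct computation gives
\[
\na\cdot B=(\De h_1)f-\na\pa_fh_1,\qquad\tr B=-4\pa_fh_1,\qquad
\na\cdot H=0,\qquad\tr H=\De h_2+\pa_f^2h_2 .
\]
Let $X=\na h_2+(\pa_fh_2+4\pa_th_1)f$, and set
\begin{equation}\label{e:potentials}
w=(\De h_1)f-\na\pa_fh_1,\qquad
U=H-\pa_tB,\qquad
Q=(\De h_3)f-\na\pa_fh_3-\pa_tX .
\end{equation}
Every field of the form $(\De h)f-\na\pa_fh$ is divergence free. Thus $\na\cdot w=0$ and $\na\cdot Q=-\pa_t\na\cdot X$. We also have $\na\cdot U=-\pa_tw$ and $\tr U=\na\cdot X$. Hence $W$ is a wave. The claims about its support, and about the integral and the zeros of $w$, are clear from \eqref{e:potentials}.

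Every term in \eqref{e:potentials} is a second derivative of some $h_k$ with a constant coefficient. Expand it by the Leibniz rule. By \eqref{e:Psi}, both $\pa_t$ and $\pa_f$ annihilate $\Psi_{f,k}(\la x-\zeta)$. So the two derivatives can both fall on this factor only in the terms containing $\De h_k$. These contributions add up to
\[
\big(0,\ \ga\psi_ff,\ \ga^2(\psi_f^2-m_2)f\otimes f,\ \ga^3(\psi_f^3-m_3)f\big),
\]
with $\psi_f$ evaluated at $\la x-\zeta$. As $|f|=1$, this is the main term in \eqref{e:wave}. The remainder $E$ is a fixed linear combination of terms
\[
\la^{-j}\,\pa^j(\ga^k)\,(\pa^{2-j}\Psi_{f,k})(\la x-\zeta),\qquad j=1,2,
\]
where $\pa^j$ stands for a space-time derivative of order $j$. Each of them satisfies the bound in \eqref{e:wave}.
\end{proof}

\subsection{Drift and cells}
Let $\N=\{0,1,2,\dots\}$. For a lattice point $i=(t_i,x_i)\in\N\times\Z^3$, let $V_i$, $R_i$ and $\ph_i$ be the values of $v$, $R$ and $\ph$ at $i$. We attach to $i$ the Galilean coordinates
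\[
\xi_i=(s_i,y_i),\qquad s_i=t-t_i,\qquad y_i=x-x_i-(t-t_i)V_i,
\]
and the tilted cell $\cC_i=\{(t,x)\in\Omega:|\xi_i(t,x)|_\infty<1\}$. Two such systems of coordinates are related by
\begin{equation}\label{e:transition}
s_j=s_i+t_i-t_j,\qquad y_j=y_i+s_j(V_i-V_j)-c_{ij},\qquad c_{ij}:=x_j-x_i-(t_j-t_i)V_i .
\end{equation}
No bound on the velocities $V_i$ themselves will be used.

\begin{lem}\label{l:cells}
There is an absolute constant $C_0>0$ such that, if $\e_0$ is small enough:
\begin{itemize}
\item[(a)] $|v-V_i|+|R-R_i|+|\ph-\ph_i|\le C_0\e$ on $\cC_i$;
\item[(b)] every point of $\Omega$ satisfies $|\xi_i|_\infty\le\frac34$ for some $i$;
\item[(c)] every cell meets at most $n_0$ cells, itself included, and on $\cC_i\cap\cC_j$ we have
\begin{equation}\label{e:drift}
|y_j-y_i+c_{ij}|\le|V_i-V_j|\le2C_0\e .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $X(t)$ be the trajectory of $v$ with $X(t_i)=x_i$, and let $F$ be one of $v,R,\ph$. The bound on $D_tF$ in \eqref{e:slow} gives $|F(t,X(t))-F(t_i,x_i)|\lec\e$ for $|t-t_i|\le1$. Integrating this for $F=v$ yields $|y_i(t,X(t))|\lec\e$. Hence $|x-X(t)|\lec1$ for $(t,x)\in\cC_i$, and the bound on $\na F$ gives $|F(t,x)-F(t,X(t))|\lec\e$.

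(b) Now let $X$ be the trajectory through the given point $(t,x)$. Choose $t_i\in\N$ with $|t-t_i|\le\frac12$, and then $x_i\in\Z^3$ with $|X(t_i)-x_i|_\infty\le\frac12$. The bounds on $\na v$ and $D_tv$ show that $|X'-V_i|\lec\e$ between the times $t_i$ and $t$. Therefore $|y_i(t,x)|_\infty\le\frac12+C\e\le\frac34$.

(c) The estimate \eqref{e:drift} follows from (a) and \eqref{e:transition}. If $\cC_j$ meets $\cC_i$, then $|t_j-t_i|<2$ and $|c_{ij}|_\infty<2+2C_0\e\le3$. For fixed $i$ this leaves at most $3$ values of $t_j$, and for each of them at most $6^3$ values of $x_j$.
\end{proof}

\subsection{Partition of unity and shifts}
Fix $\chi\in C_c^\infty((-1,1)^4)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac34,\frac34]^4$. Set
\[
\chi_i=\frac{\chi(\xi_i)}{\big(\sum_j\chi(\xi_j)^2\big)^{1/2}},\qquad\sigma=\sum_i\chi_i^3 .
\]
By Lemma \ref{l:cells}, the denominator is at least $1$, and on each cell the sums have at most $n_0$ nonzero terms. Using H\"older's inequality for the last bound, we get
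\begin{equation}\label{e:partition}
\sum_i\chi_i^2=1,\qquad\sum_i\sigma^{-1}\chi_i^3=1,\qquad\sigma\ge n_0^{-1/2}.
\end{equation}

The frequency of the correction is
\[
\la=\frac r{2C_0\e},
\]
and we take $\e_0$ small enough that $\la\ge1$. By \eqref{e:drift}, overlapping cells drift relative to each other by at most $r/\la$, which is the radius of the rescaled tubes.

We use one Mikado flow for each pair $I=(i,f)$ of a lattice point and a direction. Given a shift $\zeta_I\in\R^3$, it occupies the set
\[
\cS_I=\{(t,x)\in\cC_i:\ \la y_i(t,x)-\zeta_I\in\cT_f\}.
\]
The following proposition is proved in Section \ref{s:shifts}.

\begin{prop}\label{p:shifts}
The shifts can be chosen so that the sets $\cS_I$ are pairwise disjoint and do not contain $z_*$. Moreover, $\zeta_I$ is unchanged when $x_i$ is translated by $P\Z^3$, and it depends on $Z$ only through the velocities $V_j$ with $t_j\le t_i$.
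\end{prop}

\subsection{Choice of the weights}
For $I=(i,f)$ set
\[
\ga_I=\chi_i\,\Ga_f(R_i,\sigma^{-1}\ph_i),\qquad
u_I=\ga_I\,\psi_f(\la y_i-\zeta_I)f,\qquad w_o=\sum_Iu_I .
\]
By \eqref{e:slow} and \eqref{e:partition}, the argument of $\Ga_f$ lies in the compact set of Lemma \ref{l:geometric}. That lemma gives
\begin{equation}\label{e:moments}
m_2\sum_I\ga_I^2\,f\otimes f=\kappa\,\I+\sum_i\chi_i^2R_i,\qquad
m_3\sum_I\ga_I^3\,f=\sum_i\sigma^{-1}\chi_i^3\ph_i .
\end{equation}
Since $u_I$ vanishes outside $\cS_I$, Proposition \ref{p:shifts} gives
\begin{equation}\label{e:disjoint}
w_o\otimes w_o=\sum_Iu_I\otimes u_I,\qquad|w_o|^2w_o=\sum_I|u_I|^2u_I .
\end{equation}

If $\cC_j$ meets $\cC_i$, then by \eqref{e:transition} and \eqref{e:drift} the map $\xi_j\circ\xi_i^{-1}$ is affine, with linear part of norm $\lec1$. The chain rule and the lower bounds on the denominators therefore give
\begin{equation}\label{e:weights}
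\|F\circ\xi_i^{-1}\|_{C^3(\xi_i(\cC_i))}\lec1\qquad\text{for }F=\chi_i,\ \sigma^{-1},\ \ga_I .
\end{equation}
Apply Lemma \ref{l:wave} to $\ga=\ga_I\circ\xi_i^{-1}$ on $[-t_i,\infty)\times\R^3$, with the shift $\zeta_I$, and compose the result with $\xi_i$. We obtain a map supported in $\cC_i$,
\begin{equation}\label{e:WI}
W_I=\big(0,\ u_I,\ u_I\otimes u_I-m_2\ga_I^2f\otimes f,\ |u_I|^2u_I-m_3\ga_I^3f\big)+E_I .
\end{equation}
By Lemma \ref{l:galileo}, $G_{V_i}W_I$ is a wave. Its velocity component $w_I$ is the same as that of $W_I$. It has zero spatial integral and vanishes outside $\cS_I$.

\section{Definition of the new errors}

Since $\na\cdot v=0$, the map $G_v(0,0,\kappa\,\I,0)=(0,0,\kappa\,\I,5\kappa v)$ is a wave. We define
\begin{equation}\label{e:new}
Z'=Z+G_v(0,0,\kappa\,\I,0)+\sum_IG_{V_i}W_I .
\end{equation}
The sum is locally finite and $P\Z^3$-periodic, so $Z'$ is a subsolution with the same dissipation as $Z$. Its velocity is $v'=v+w$, where $w=\sum_Iw_I$ has zero mean and vanishes at $z_*$.

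To find the errors of $Z'$, we first apply $G_{-v}$ at each point. By \eqref{e:errors} and the group law,
\[
G_{-v}Z'=(1,0,\kappa\,\I+R,\ph)+\sum_IW_I+\sum_I(G_{V_i-v}-G_0)W_I ,
\]
where $G_0$ is the identity. Insert \eqref{e:WI} in the first sum and use \eqref{e:partition}, \eqref{e:moments} and \eqref{e:disjoint}. This gives
\begin{equation}\label{e:cancel}
G_{-v}Z'=\Pi(w_o)+\cE,
\end{equation}
with
\begin{equation}\label{e:E}
\cE=\sum_IE_I+\sum_I(G_{V_i-v}-G_0)W_I+\sum_i\big(0,\ 0,\ \chi_i^2(R-R_i),\ \sigma^{-1}\chi_i^3(\ph-\ph_i)\big).
\end{equation}
The three sums come from cutting off the Mikado flows, from freezing the velocity, and from freezing the old errors.

The velocity component of \eqref{e:cancel} shows that $w_c:=w-w_o$ is the velocity component of $\cE$. Applying $G_{-w}$ to \eqref{e:cancel}, we obtain the new stress and the new current together:
\begin{equation}\label{e:new-errors}
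(1,0,R',\ph')=\Pi(-w_c)+G_{-w}\,\cE .
\end{equation}

\section{Choice of shifts: proof of Proposition \ref{p:shifts}}\label{s:shifts}

Call two indices equivalent if they differ by a translation of $x_i$ in $P\Z^3$. Since $P\ge2$, distinct equivalent indices have disjoint cells. For each value of $t_i$ there are finitely many classes. We list all classes in a fixed order in which $t_i$ is nondecreasing, and assign to each class in turn a shift common to its members.

Let $I=(i,f)$ be a fixed representative of the current class. By periodicity, it suffices to choose $\zeta_I$ so that $\cS_I$ misses the periodic translates of $z_*$ and the sets $\cS_J$ of the earlier classes. For $\nu\in\Z^3\setminus\{0\}$ and $c\in\R$, consider the closed set
\[
\cB(\nu,c)=\{\zeta\in\R^3:\dist(\nu\cdot\zeta-c,\Z)\le6r\}.
\]
Its intersection with $[0,1]^3$ has measure $12r$. We claim that each requirement on $\zeta_I$ is met outside one such set.

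Let $J=(j,g)$ be an earlier index with $\cC_i\cap\cC_j\ne\emptyset$. There is $\nu\in\Z^3\setminus\{0\}$ orthogonal to $f$ and $g$ with $|\nu|\le2$: take $2f\times g$ if $g\ne\pm f$, and a coordinate vector otherwise. At a point of $\cS_I\cap\cS_J$, both
\[
\nu\cdot(\la y_i-\zeta_I)\qquad\text{and}\qquad\nu\cdot(\la y_j-\zeta_J)
\]
would lie within $2r$ of $\Z$. By \eqref{e:drift} we would also have $\la|y_j-y_i+c_{ij}|\le r$. Subtracting, we find that $\cS_I\cap\cS_J\neq\emptyset$ forces
\[
\zeta_I\in\cB\big(\nu,\ \nu\cdot(\zeta_J+\la c_{ij})\big).
\]
Similarly, $\cC_i$ contains at most one translate $z$ of $z_*$, and $z\in\cS_I$ forces $\zeta_I\in\cB(\nu,\la\nu\cdot y_i(z))$, where $\nu$ is a coordinate vector orthogonal to $f$.

By Lemma \ref{l:cells}(c) there are at most $12n_0-1$ indices $J$ to consider. Altogether we must avoid at most $12n_0$ closed sets, whose total measure in $[0,1]^3$ is at most $144\,n_0r<1$. The set of admissible shifts therefore has nonempty interior. We let $\zeta_I$ be its first element in a fixed enumeration of $\mathbb Q^3$. By induction, this rule involves $Z$ only through the $V_j$ with $t_j\le t_i$.\qed

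\section{Estimates on the Reynolds stress and the current}

\begin{prop}\label{p:estimates}
Let $D_t'=\pa_t+v'\cdot\na$. There is an absolute constant $C_1$ such that
\begin{equation}\label{e:final}
|w|+\e|\na v'|\le C_1,\qquad
|F|+\e|\na F|+\e|D_t'F|\le C_1\e\quad\text{for }F=R',\ph' .
\end{equation}
\end{prop}

\begin{proof}
For a smooth map $F$ consider the pointwise quantity
\[
[F]=|F|+\e|\na F|+\e|D_tF| .
\]
By the Leibniz rule, $[F_1F_2]\lec[F_1][F_2]$ for each of the bilinear products which occur below.

Fix $I=(i,f)$ and work on $\cC_i$. In the coordinates $(s,y)=\xi_i$ we have
\[
\na=\na_y,\qquad D_t=\pa_s+(v-V_i)\cdot\na_y ,
\]
so Lemma \ref{l:cells}(a) gives $[F]\lec|F|+\e|\na_{s,y}F|$. Recall that $\la\e$ is an absolute constant. From \eqref{e:weights}, \eqref{e:wave} and \eqref{e:WI} we conclude that
\[
[\chi_i]+[\sigma^{-1}]+[W_I]\lec1,\qquad[E_I]\lec\e .
\]
Lemma \ref{l:cells}(a) and \eqref{e:slow} also give
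\[
[v-V_i]+[R-R_i]+[\ph-\ph_i]\lec\e .
\]
The entries of $G_V-G_0$ are polynomials in $V$ without constant term, so $[G_{V_i-v}-G_0]\lec\e$ on $\cC_i$.

Each summand $F$ in \eqref{e:E} is supported in its cell, and therefore satisfies $[F]\lec\e$ everywhere. Every point lies in at most $n_0$ cells. Hence
\[
[w_c]\le[\cE]\lec\e,\qquad[w]\lec1 .
\]
Since $G_{-w}$ is a polynomial in $w$, the identity \eqref{e:new-errors} yields
\[
[R']+[\ph']\lec[w_c]^2+[w_c]^3+(1+[w])^3[\cE]\lec\e .
\]
The proposition follows, because $D_t'=D_t+w\cdot\na$ and $|\na v'|\le\e+|\na w|$.
\end{proof}

\section{Proof of the inductive proposition}\label{s:proof}

We may enlarge $C_1$ so that it is an integer with $C_1\ge\e_0^{-1}$. Set
\[
M=C_1^3,\qquad\e=\frac1{C_1N^3}\le\e_0 .
\]
Let $Z=(1,v,U,Q)$ be as in Proposition \ref{p:step}, and replace it by
\[
(1,\ a^{-1}v,\ a^{-2}U,\ a^{-3}Q)\Big(\frac{\e\ell}a\,t,\ \e\ell\,x\Big).
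\]
This change of units preserves \eqref{e:linear}, with a correspondingly rescaled dissipation. It divides $R$ by $a^2$ and $\ph$ by $a^3$, and it turns any size $(\tilde a,\tilde\ell)$ into $(\tilde a/a,\ \tilde\ell/(\e\ell))$. The rescaled subsolution thus has size $(1,\e^{-1})$, and its period $P=2\pi/(\e\ell)$ is an integer greater than $1$. We are in the setting of Section \ref{s:construction}, with the rescaled point $z_*$, and we define $Z'$ by \eqref{e:new}.

We claim that $Z'$ has size
\[
(a',\ell')=\Big(\frac1N,\ \frac{\e}{C_1N}\Big)=\Big(\frac1N,\ \frac{\e^{-1}}{MN^7}\Big).
\]
Indeed, $\ell'\le\ell'/a'=\e/C_1\le\e$. So \eqref{e:final} gives $\ell'|\na v'|\le a'$ and, for $F=R',\ph'$,
\[
|F|+\ell'|\na F|+\frac{\ell'}{a'}|D_t'F|\le C_1\e=(a')^3\le(a')^2 .
\]
In the original units, $Z'$ therefore has size $(a/N,\ \ell/(MN^7))$, and $|v'-v|\le C_1a\le Ma$. The other claims in (i) were noted after \eqref{e:new}.

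For (ii), suppose that two rescaled subsolutions agree for $t\le t_0$. They then have the same $V_j$, $R_j$ and $\ph_j$ for $t_j\le t_0$ and, by Proposition \ref{p:shifts}, the same shifts for these indices. Near a point with $t\le t_0-1$, all the cutoffs $\chi(\xi_j)$ with $t_j>t_0$ vanish identically, so the two families of weights agree there. The formulas \eqref{e:potentials} and \eqref{e:new} are local. Hence the two new subsolutions agree for $t\le t_0-1$. One unit of rescaled time equals $\e\ell/a\le\ell/a$ in the original units, which proves (ii).\qed

\end{document}
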